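\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}

\title[Lavrentiev gap on the double phase checkerboard]{A short proof of the criterion for the Lavrentiev gap on the double phase checkerboard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Balci and Surnachev on the density of smooth functions and the Lavrentiev gap for the borderline double phase potential with checkerboard weight. The same argument proves their criterion for general Orlicz phases and shows that there, too, the closure of smooth functions has codimension at most one.
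\end{abstract}
\maketitle

\section{Introduction}

When the growth of an integrand varies from point to point, smooth functions need not be dense in the energy space. Zhikov showed this with a planar checkerboard, first for a variable exponent~\cite{Zhi86} and then for the double phase potential~\cite{Zhi95}. Esposito, Leonetti and Mingione~\cite{ELM04} carried the example to higher dimensions, and Balci, Diening and Surnachev~\cite{BDS20} replaced its saddle point by a fractal set. For H\"older continuous weights, density theorems were obtained by Bul\'{\i}\v{c}ek, Gwiazda and Skrzeczkowski~\cite{BGS} and by H\"ast\"o and Ok~\cite{HO26}, among others.

The present note concerns the integrands
\begin{equation}\label{eq:Phi}
 \Phi(x,t)=\varphi(t)+a(x)\psi(t)
\end{equation}
on $\Omega=(-1,1)^2$, where $a$ is the indicator of $\{|x_1|<|x_2|\}$. The principal example is $\Phi_{\alpha,\beta}$, given by
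\begin{equation}\label{eq:log}
 \varphi(t)\sim t^2\log^{-\beta}(e+t),\qquad \psi(t)\sim t^2\log^{\alpha}(e+t),\qquad \alpha,\beta\in\R .
\end{equation}
Here $\sim$ means a two-sided bound with positive constants. Phases that differ by a logarithm form the borderline case studied by Baroni, Colombo and Mingione~\cite{BCM15}. Consider the functionals
\[
 \F(u)=\int_\Omega\Phi(x,|\nabla u|)\,dx,\qquad \G(u)=\F(u)+\int_\Omega b\cdot\nabla u\,dx .
\]
Let $W_0$ be the energy space with zero boundary values and $H_0$ the closure of $C_0^\infty(\Omega)$ in it. A Lavrentiev gap is the inequality
\begin{equation}\label{eq:gap}
 \inf\G(W_0)<\inf\G(H_0).
\end{equation}
Balci and Surnachev~\cite{BS21} proved for $\Phi_{\alpha,\beta}$ that $H_0=W_0$ if $\min(\alpha,\beta)\le1$, and that otherwise $H_0$ has codimension one and \eqref{eq:gap} holds for a suitable $b$. This is Theorem~\ref{thm:main} below. Their later paper~\cite{BS23} gives further examples of the gap, but we know of no other proof of the full criterion.

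The proof in~\cite{BS21} starts from functions that vanish in a whole neighbourhood of the origin, which are treated by localization and reflection. To reach them, it computes a logarithmic modulus of continuity on $\{a=1\}$ and balances it against the energy of doubly logarithmic cut-offs. It also uses a dyadic estimate of Luxemburg norms and a solenoidal field from~\cite{BDS20}. General phases are handled by a second argument, based on $\psi$-harmonic cut-offs and duality.

Two observations let us dispense with these steps. First, a function only has to vanish near the origin \emph{on the set $\{a=1\}$} in order to be approximable (Lemma~\ref{lem:moll}). This can be arranged by truncating its values, so no rate of continuity is needed. Second, one integral formula on a cone yields both the limit values at the origin and the field $b$ (Lemma~\ref{lem:cone}).

The tools themselves are old. Mollifiers supported in a cone were used for variable exponents by Edmunds and R\'akosn\'{\i}k~\cite{ER92}; see also H\"ast\"o~\cite{Has07}. Truncation of values is standard in potential theory and is applied to the Lavrentiev gap in~\cite{BGS,HO26}. The cone formula is the simplest case of Sobolev's integral representation. The function with a jump at the saddle point and the use of a separating functional go back to Zhikov, see~\cite{Zhi86,Zhi95,BDS20}. The division into cases, the description of $H_0$ by equal limit values, and the fact that a jump costs energy in $\{a=0\}$ are from~\cite{BS21}. No result of these papers is used in the proofs.

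Section~\ref{sec:spaces} lists the textbook facts that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:general} the same lemmas give the result for general phases, Theorem~\ref{thm:general}.

\section{Orlicz functions and energy spaces}\label{sec:spaces}

Throughout, $\varphi$ and $\psi$ are convex functions $[0,\infty)\to[0,\infty)$ that vanish exactly at $0$ and satisfy the $\Delta_2$- and $\nabla_2$-conditions. We put
\[
 \Psi=\varphi+\psi ,
\]
so that $\Phi=\Psi$ where $a=1$ and $\Phi=\varphi$ where $a=0$. The two conditions provide $c>0$ and $s>1$ such that each $\theta\in\{\varphi,\psi,\Psi\}$ satisfies
\begin{equation}\label{eq:growth}
 \theta(2t)\le c\,\theta(t),\qquad \theta(\lambda t)\le c\,\lambda^s\theta(t)\qquad(t\ge0,\ 0\le\lambda\le1).
\end{equation}
The conjugate function is $\theta^*(t)=\sup_{\tau\ge0}(t\tau-\theta(\tau))$, and $\Phi^*(x,\cdot)$ is the conjugate of $\Phi(x,\cdot)$. All Orlicz spaces carry the Luxemburg norm. We use the following standard facts for these $\theta$, see~\cite[Chapter~8]{AF03} and~\cite{KR61}.
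\begin{enumerate}
\item[(F1)] We have $f\in L^\theta$ if and only if $\int\theta(|f|)\,dx<\infty$, and $f_j\to0$ in $L^\theta$ if and only if $\int\theta(|f_j|)\,dx\to0$. Hence dominated convergence holds in $L^\theta$. The same is true in $L^{\Phi(\cdot)}$.
\item[(F2)] H\"older's inequality holds: $\int|fg|\,dx\le2\|f\|_{L^\theta}\|g\|_{L^{\theta^*}}$.
\item[(F3)] Continuous functions with compact support are dense in $L^\theta(\R^2)$. Consequently the translates $f(\cdot+h)$, the dilates $f(\lambda\,\cdot)$ and the mollifications $\rho_\eps*f$ of $f\in L^\theta(\R^2)$ tend to $f$ in norm as $h\to0$, $\lambda\to1$ and $\eps\to0$. Here $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$, where $\rho\in C_0^\infty(\R^2)$ is any non-negative function with integral one.
\end{enumerate}

The energy spaces are
\[
 W=\{u\in W^{1,1}(\Omega):\F(u)<\infty\},\qquad W_0=W\cap W_0^{1,1}(\Omega),
\]
with the norms $\|u\|_{L^1}+\|\nabla u\|_{L^{\Phi(\cdot)}}$ and $\|\nabla u\|_{L^{\Phi(\cdot)}}$, respectively. Let $H$ be the closure of $C^\infty(\Omega)\cap W$ in $W$, and $H_0$ the closure of $C_0^\infty(\Omega)$ in $W_0$. In~\cite{BS21} these spaces carry the superscript $1,\Phi(\cdot)$. Functions in $W_0$ are extended by zero to $\R^2$. Since $\Phi\le\varphi+a\Psi\le2\Phi$,
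\begin{equation}\label{eq:conv}
 u_j\to u\ \text{in }W_0\quad\Longleftrightarrow\quad
 \nabla u_j\to\nabla u\ \text{in }L^\varphi(\R^2)\ \text{ and }\ a\nabla u_j\to a\nabla u\ \text{in }L^\Psi(\R^2).
\end{equation}

Let $B_r$ be the disc of radius $r$ about the origin. For any of the above functions or their conjugates set
\[
 I(\theta)=\int_0^1\theta(1/r)\,r\,dr .
\]
A change of variable shows that, for any $\lambda,R>0$,
\begin{equation}\label{eq:I}
 I(\theta)<\infty\quad\Longleftrightarrow\quad\int_{B_R}\theta(\lambda/|x|)\,dx<\infty .
\end{equation}

The function $t^2\log^\gamma(e+t)$ is comparable to $t^2\log^\gamma(A+t)$, which is convex for large $A$ and satisfies \eqref{eq:growth}. Its conjugate is comparable to $t^2\log^{-\gamma}(e+t)$. As in~\cite{BS21}, we take convex representatives in \eqref{eq:log}; the choice affects neither the spaces nor the proof of \eqref{eq:gap}. For $\Phi_{\alpha,\beta}$ we have $\Psi(t)\sim t^2\log^{\max(\alpha,-\beta)}(e+t)$. The integral $\int_0^1\log^{-\gamma}(e+1/r)\,dr/r$ is finite exactly when $\gamma>1$, so
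\begin{equation}\label{eq:Ilog}
 I(\varphi)<\infty\iff\beta>1,\qquad I(\Psi^*)<\infty\iff\max(\alpha,-\beta)>1 .
\end{equation}

\section{The borderline potential on the checkerboard}\label{sec:main}

\begin{definition}[The four cones]
The diagonals divide the plane into the open convex cones
\[
 C_\pm=\{x\in\R^2:|x_1|<\pm x_2\},\qquad D_\pm=\{x\in\R^2:|x_2|<\pm x_1\}.
\]
The weight $a$ is the indicator of $C=C_+\cup C_-$. With $|x|_\infty=\max(|x_1|,|x_2|)$ we define
\[
 k(x)=-\frac2\pi\,\frac{x}{|x|^2},\qquad b=(\ind_{C_+}-\ind_{C_-})\,k,\qquad
 u_0(x)=x_2-\frac{x_2}{|x|_\infty}\quad(x\in\Omega).
\]
\end{definition}

\begin{theorem}[Balci and Surnachev]\label{thm:main}
Let $\Phi=\Phi_{\alpha,\beta}$ with $\alpha,\beta\in\R$.
\begin{enumerate}
\item[(i)] If $\min(\alpha,\beta)\le1$, then $H_0=W_0$.
\item[(ii)] If $\alpha>1$ and $\beta>1$, then $H_0$ has codimension one in $W_0$, the field $b$ belongs to $L^{\Phi^*(\cdot)}(\Omega)$, and $\inf\G(W_0)<\inf\G(H_0)$.
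\end{enumerate}
\end{theorem}

The lemmas below hold for all $\varphi$ and $\psi$ as in Section~\ref{sec:spaces}. Their geometric input is that each of the four cones is closed under addition. Limits of Sobolev functions are understood after a change on a null set.

\begin{lemma}\label{lem:moll}
If $u\in W_0$ is bounded and vanishes in $C\cap B_r$ for some $r>0$, then $u\in H_0$.
\end{lemma}

\begin{proof}
The weight $a$ is invariant under dilations, so $u(\lambda\,\cdot)\to u$ in $W_0$ as $\lambda\downarrow1$, by (F3) and \eqref{eq:conv}. We may therefore assume that $u$ has compact support in $\Omega$.

The bounded function $\chi=\frac12(1+x_1/|x|_\infty)\in W^{1,1}_{\mathrm{loc}}(\R^2)$ equals $1$ in $D_+$ and $0$ in $D_-$, and $|\nabla\chi|\le a(x)/|x|$. Thus $u\nabla\chi$ is bounded, and both $\chi u$ and $(1-\chi)u$ lie in $W_0$. The first vanishes in $D_-$ and the second in $D_+$. By symmetry it suffices to approximate $v=\chi u$.

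Take a mollifier $\rho$ supported in $D_+$. For small $\eps$ we have $\rho_\eps*v\in C_0^\infty(\Omega)$. If $x\in C$ and $y\in D_+$, then $x-y\notin D_+$, because $D_++D_+\subset D_+$. Outside $D_+$ we have $\nabla v=a\nabla v$ almost everywhere. Hence
\[
 \rho_\eps*\nabla v=\rho_\eps*(a\nabla v)\quad\text{in }C .
\]
By (F3), $\rho_\eps*\nabla v\to\nabla v$ in $L^\varphi(\R^2)$ and $\rho_\eps*(a\nabla v)\to a\nabla v$ in $L^\Psi(\R^2)$. So $\rho_\eps*v\to v$ in $W_0$ by \eqref{eq:conv}.
\end{proof}

\begin{lemma}\label{lem:trunc}
A function $u\in W_0$ belongs to $H_0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $u(x)\to0$ as $x\to0$ within $C$;
\item[(b)] there is a non-negative $\ell\in W$ with $\ell(x)\to\infty$ as $x\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treating the positive and negative parts separately, we assume $u\ge0$. In case (a) put $\ell=1$. In both cases set, for $0<\eps<1$,
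\[
 u_\eps=\max\bigl\{\min\{u,1/\eps\}-\eps\ell,\ 0\bigr\}.
\]
Then $0\le u_\eps\le\min\{u,1/\eps\}$ and
\[
 \nabla u_\eps=\ind_{\{u_\eps>0\}}\bigl(\ind_{\{u<1/\eps\}}\nabla u-\eps\nabla\ell\bigr),
\]
so $u_\eps$ is a bounded element of $W_0$. It vanishes where $u\le\eps$ in case (a), and where $\ell\ge\eps^{-2}$ in case (b). Lemma~\ref{lem:moll} gives $u_\eps\in H_0$. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, we have $\nabla u_\eps\to\nabla u$ almost everywhere, with the majorant $|\nabla u|+|\nabla\ell|$. By (F1), $u_\eps\to u$ in $W_0$.
\end{proof}

We turn to the behaviour of a general $u\in W_0$ at the origin. If $I(\Psi^*)<\infty$, then $k\in L^{\Psi^*}(B_3)$ by \eqref{eq:I}. As $b$ vanishes outside $C$, it follows that $b\in L^{\Phi^*(\cdot)}(\Omega)$, and by (F2) the linear functional
\[
 J(u)=\int_\Omega b\cdot\nabla u\,dx
\]
is continuous on $W_0$.

\begin{lemma}\label{lem:cone}
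Let $I(\Psi^*)<\infty$. Then every $u\in W_0$ has finite limits $u_\pm$ as $x\to0$ within $C_\pm$, and $u_+-u_-=J(u)$.
\end{lemma}

\begin{proof}
For $u\in C_0^\infty(\Omega)$, $x\in\Omega$ and a unit vector $\omega$ we have $u(x)=-\int_0^3\omega\cdot\nabla u(x+r\omega)\,dr$. Averaging over the arc of directions $\omega\in C_\pm$, which has length $\pi/2$, gives
\begin{equation}\label{eq:cone}
 u(x)=\int_{C_\pm\cap B_3}k(y)\cdot\nabla u(x+y)\,dy .
\end{equation}
Since $k\in L^1(B_3)$, both sides define continuous maps from $W_0^{1,1}(\Omega)$ to $L^1(\Omega)$. So \eqref{eq:cone} holds almost everywhere in $\Omega$ for every $u\in W_0$.

If $x\in C_\pm$, then $x+y\in C_\pm$ in \eqref{eq:cone}, and we may replace $\nabla u$ by $a\nabla u\in L^\Psi(\R^2)$. After this replacement the integral is a continuous function of $x\in\R^2$, by (F2) and the continuity of translations. Its value at $x=0$ is $u_\pm=\int_{C_\pm}k\cdot\nabla u\,dy$. Subtracting the two values gives $J(u)$.
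\end{proof}

\begin{corollary}\label{cor:kernel}
If $I(\Psi^*)<\infty$, then $H_0=\ker J$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cone}, $J$ vanishes on $C_0^\infty(\Omega)$, hence on $H_0$. Conversely, let $J(u)=0$, so that $u_+=u_-$. Take $\zeta\in C_0^\infty(\Omega)$ with $\zeta(0)=1$. Then $u-u_+\zeta\in H_0$ by Lemma~\ref{lem:trunc}(a), and so $u\in H_0$.
\end{proof}

It remains to decide whether a jump can occur.

\begin{lemma}\label{lem:jump}
Let $I(\Psi^*)<\infty$. If $I(\varphi)<\infty$, then $u_0\in W_0$ and $J(u_0)=-2$. If $I(\varphi)=\infty$, then $J=0$.
\end{lemma}

\begin{proof}
The function $u_0$ is bounded, locally Lipschitz away from the origin and zero on $\partial\Omega$. It equals $x_2\mp1$ in $C_\pm\cap\Omega$, and $|\nabla u_0|\le4/|x|$ in the rest of $\Omega$. The first claim follows from \eqref{eq:I} and Lemma~\ref{lem:cone}.

Now suppose that $|u_+-u_-|>\delta>0$ for some $u\in W_0$. For almost every small $r$, the function $u$ is absolutely continuous on $\partial B_r$ and oscillates there by at least $\delta$. Thus $\int_{\partial B_r}|\nabla u|\,d\sigma\ge\delta$, and Jensen's inequality gives
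\[
 2\pi r\,\varphi\Bigl(\frac{\delta}{2\pi r}\Bigr)\le\int_{\partial B_r}\varphi(|\nabla u|)\,d\sigma .
\]
The right-hand side is integrable in $r$, so $I(\varphi)<\infty$ by \eqref{eq:I}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Ilog} there are three cases. The first two make up part (i), and the third is part (ii).

\emph{Case 1: $I(\Psi^*)=\infty$.} Here $\Psi(t)\le c\,t^2\log(e+t)$. Put $L(r)=\log(100/r)$ and $\ell(x)=\log\log L(|x|)$. Then $\ell>0$ in $\Omega$, $\ell(x)\to\infty$ as $x\to0$, and $|\nabla\ell|=(rL\log L)^{-1}\le1/r$ for $r=|x|$. Therefore
\[
 \F(\ell)\le c\int_0^2\frac{dr}{rL\log^2L}<\infty ,
\]
and $H_0=W_0$ by Lemma~\ref{lem:trunc}(b).

\emph{Case 2: $I(\Psi^*)<\infty$ and $I(\varphi)=\infty$.} Corollary~\ref{cor:kernel} and Lemma~\ref{lem:jump} give $H_0=\ker J=W_0$.

\emph{Case 3: $I(\Psi^*)<\infty$ and $I(\varphi)<\infty$.} We have seen that $b\in L^{\Phi^*(\cdot)}(\Omega)$. Since $J(u_0)=-2$, the space $H_0=\ker J$ has codimension one. On $H_0$ we have $\G=\F\ge0$. On the other hand, \eqref{eq:growth} gives
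\[
 \G(tu_0)\le c\,t^s\F(u_0)-2t<0
\]
for small $t>0$. This proves \eqref{eq:gap}.
\end{proof}

\section{General integrands of double phase type}\label{sec:general}

Apart from \eqref{eq:Ilog}, the logarithms entered only through the choice of $\ell$ in Case 1. A general choice gives the next theorem, which contains the gap and no-gap theorems of~\cite[Section~4]{BS21}. The codimension is stated in~\cite{BS21} only for $\Phi_{\alpha,\beta}$.

\begin{theorem}\label{thm:general}
Let $\Phi$ be given by \eqref{eq:Phi}, with $\varphi$, $\psi$ and $\Psi=\varphi+\psi$ as in Section~\ref{sec:spaces}.
\begin{enumerate}
\item[(i)] If $I(\varphi)=\infty$ or $I(\Psi^*)=\infty$, then $H_0=W_0$.
\item[(ii)] If both integrals are finite, then $H_0$ has codimension one in $W_0$, $b\in L^{\Phi^*(\cdot)}(\Omega)$, and \eqref{eq:gap} holds. Moreover, $H\ne W$.
\end{enumerate}
If $\varphi\le c_1\psi+c_2$, as assumed in~\cite{BS21}, then $I(\Psi^*)$ may be replaced by $I(\psi^*)$.
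\end{theorem}

\begin{proof}
Suppose that $I(\Psi^*)=\infty$. We use the classical inequality
\begin{equation}\label{eq:young}
 \Psi\bigl(\Psi^*(t)/t\bigr)\le\Psi^*(t)\qquad(t>0).
\end{equation}
To verify it, choose $\tau$ with $\Psi^*(t)=t\tau-\Psi(\tau)$. Then $\Psi(\tau)\le t\tau$ and $\Psi^*(t)=\lambda t\tau$ for some $\lambda\in[0,1]$, and convexity gives $\Psi(\lambda\tau)\le\lambda\Psi(\tau)\le\lambda t\tau$. Now put
\[
 N(r)=1+\int_r^2\Psi^*(1/\tau)\,\tau\,d\tau,\qquad \ell(x)=\log N(|x|).
\]
Then $\ell\ge0$ in $B_2$ and $\ell(x)\to\infty$ as $x\to0$. With $t=1/r$, inequality \eqref{eq:young} reads $r\,\Psi(|N'|)\le|N'|$. Together with \eqref{eq:growth} this yields
\[
 \int_{B_2}\Psi(|\nabla\ell|)\,dx=2\pi\int_0^2\Psi\Bigl(\frac{|N'|}{N}\Bigr)r\,dr
 \le2\pi c\int_0^2\frac{|N'|}{N^s}\,dr=\frac{2\pi c}{s-1}.
\]
In particular $\nabla\ell$ is integrable on $B_2$, and by Fubini's theorem so is $\ell$. Thus $\ell\in W$, and $H_0=W_0$ by Lemma~\ref{lem:trunc}(b).

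If $I(\Psi^*)<\infty$, Cases 2 and 3 of the preceding proof apply unchanged. To see that $H\ne W$ in Case 3, take $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near the origin. Since $b\cdot\nabla\zeta$ is bounded, the functional
\[
 u\mapsto\int_\Omega\bigl(\zeta\,b\cdot\nabla u+u\,b\cdot\nabla\zeta\bigr)\,dx
\]
is continuous on $W$. For smooth $u$ it equals $J(\zeta u)=0$, while at $u_0$ it equals $J(\zeta u_0)=-2$. Hence $u_0\notin H$.

Finally, let $\varphi\le c_1\psi+c_2$ and $m=1+c_1$. Taking conjugates in $\psi\le\Psi\le m\psi+c_2$ gives
\[
 m\,\psi^*(t/m)-c_2\le\Psi^*(t)\le\psi^*(t).
\]
By \eqref{eq:I}, $I(\Psi^*)$ is finite if and only if $I(\psi^*)$ is.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF03}
R.~A. Adams and J.~J.~F. Fournier.
\newblock {\em Sobolev Spaces}.
\newblock Second edition, Academic Press, 2003.

\bibitem{BDS20}
A.~Kh. Balci, L.~Diening, and M.~Surnachev.
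\newblock New examples on Lavrentiev gap using fractals.
\newblock {\em Calc. Var. Partial Differential Equations}, 59(5):180, 2020.

\bibitem{BS21}
A.~Kh. Balci and M.~Surnachev.
\newblock Lavrentiev gap for some classes of generalized Orlicz functions.
\newblock arXiv:2010.03264, 2020.

\bibitem{BS23}
A.~Kh. Balci and M.~Surnachev.
\newblock The Lavrentiev phenomenon in calculus of variations with differential forms.
\newblock arXiv:2305.04726, 2023.

\bibitem{BCM15}
P.~Baroni, M.~Colombo, and G.~Mingione.
\newblock Nonautonomous functionals, borderline cases and related function classes.
\newblock {\em Algebra i Analiz}, 27(3):6--50, 2015.

\bibitem{BGS}
M.~Bul\'{\i}\v{c}ek, P.~Gwiazda, and J.~Skrzeczkowski.
\newblock On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals.
\newblock arXiv:2110.13945, 2021.

\bibitem{ER92}
D.~E. Edmunds and J.~R\'akosn\'{\i}k.
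\newblock Density of smooth functions in $W^{k,p(x)}(\Omega)$.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 437:229--236, 1992.

\bibitem{ELM04}
L.~Esposito, F.~Leonetti, and G.~Mingione.
\newblock Sharp regularity for functionals with $(p,q)$ growth.
\newblock {\em J. Differential Equations}, 204(1):5--55, 2004.

\bibitem{Has07}
P.~H\"ast\"o.
\newblock On the density of continuous functions in variable exponent Sobolev space.
\newblock {\em Rev. Mat. Iberoam.}, 23(1):213--234, 2007.

\bibitem{HO26}
P.~H\"ast\"o and J.~Ok.
\newblock Optimal approximation results for non-standard growth functionals in the super-dimensional case.
\newblock arXiv:2611.15428, 2026.

\bibitem{KR61}
M.~A. Krasnoselskii and Ja.~B. Rutickii.
\newblock {\em Convex Functions and Orlicz Spaces}.
\newblock P. Noordhoff, Groningen, 1961.

\bibitem{Zhi86}
V.~V. Zhikov.
\newblock Averaging of functionals of the calculus of variations and elasticity theory.
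\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 50(4):675--710, 1986.

\bibitem{Zhi95}
V.~V. Zhikov.
\newblock On Lavrentiev's phenomenon.
\newblock {\em Russian J. Math. Phys.}, 3(2):249--269, 1995.

\end{thebibliography}
\end{document}
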